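\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\head}[1]{\medskip\noindent{\bf #1\ \ }}

\title{The Communication Complexity of $\ell_p$-Norm Estimation\\ for Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice holds an $n\times n$ integer matrix $A$, Bob holds another such matrix $B$, and they want a $(1+\eps)$-approximation of the entrywise $\ell_p$-norm of $AB$. Woodruff and Zhang gave a protocol with $\tilde O(n/\eps)$ bits for $p\in[0,2]$. We determine the complexity for every fixed $p\ge 0$, up to polylogarithmic factors. It is the smaller of $n^2$ and
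\[
n/\eps\quad(p\le 2),\qquad n\eps^{-2p/(p+2)}\quad(2<p\le4),\qquad n\eps^{-2p/(p+2)}+n^{2-4/p}\eps^{-4/p}\quad(p>4).
\]
At constant accuracy, near-linear communication therefore suffices exactly when $p\le4$.

For binary matrices and $p=0$, the problem is to estimate the size of a set-intersection join. Here we prove a lower bound of $n/\eps^{1-o(1)}$ for $\eps\ge1/n$, which settles the exponent of $\eps$.
\end{abstract}

\section{Introduction}

We consider two parties, Alice and Bob, who hold matrices $A,B\in\mathbb Z^{n\times n}$ with polynomially bounded entries. They exchange messages in order to estimate
\[
F_p(C)=\sum_{i,j}|C_{i,j}|^p,\qquad C=AB .
\]
For $p=0$ we let $F_0(C)$ be the number of non-zero entries. For fixed $p>0$, estimating $F_p(C)$ is equivalent to estimating $\norm C_p=F_p(C)^{1/p}$, up to a constant factor in the accuracy. Let $R_p(n,\eps)$ be the least number of bits with which a randomized protocol, using any number of rounds, outputs $(1\pm\eps)F_p(AB)$ with probability $2/3$.

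The main theorem of Woodruff and Zhang~\cite{WZ18} is that $R_p(n,\eps)=\tilde O(n/\eps)$ for $p\in[0,2]$, with two rounds. It leaves open whether this bound is optimal, and what happens for $p>2$. This paper answers both questions.

\subsection{Motivation and Applications}

If $A$ and $B$ are binary, the rows of $A$ and the columns of $B$ describe subsets $A_i,B_j\subseteq[n]$, and $C_{i,j}=|A_i\cap B_j|$. Then $F_0(C)$ counts the intersecting pairs. This is the size of the \emph{set-intersection join}, which a query optimizer would like to know before computing the join~\cite{GWWZ15,WZ18}. Moments with large $p$ measure how much of the overlap is concentrated on a few pairs. General integer entries describe weighted relations, or the difference between two versions of a relation.

\subsection{Our Results}

Throughout, $p$ is fixed, $n$ is large, and $0<\eps\le\eps_p$ for a small constant $\eps_p>0$. Hidden constants may depend on $p$, and a tilde hides factors polynomial in $\log n$. Define
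\[
K_p=\begin{cases}
\eps^{-1}, & 0\le p\le 2,\\
\eps^{-2p/(p+2)}, & 2<p\le4,\\
\eps^{-2p/(p+2)}+n^{1-4/p}\eps^{-4/p}, & p>4.
\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $p\ge0$ we have $R_p(n,\eps)=\tilde\Theta\big(\min\{n^2,\,nK_p\}\big)$.
\end{theorem}

The upper bound for $p\le2$ is that of~\cite{WZ18}. The remaining parts are as follows.

\head{Protocols for $p>2$.} We give a protocol with $\tilde O(nK_p)$ bits (Theorem~\ref{thm:upper}). To our knowledge, the best earlier bound was $\tilde O(n^{2-2/p}/\eps^2)$, obtained by applying a frequency-moment sketch~\cite{Gan15} to each row. For $p=4$ and constant $\eps$, the cost drops from $n^{3/2}$ to $\tilde O(n)$. The protocol uses $O(\log\log n)$ rounds if $p\ne4$, and $O(\log n/\log\log n)$ rounds if $p=4$. A constant number of rounds suffices at the price of a factor $n^\delta$, for any fixed $\delta>0$.

\head{Lower Bounds for General Matrices.} For every $p>0$ we prove $R_p(n,\eps)=\Omega(\min\{n^2,nK_p\})$, with no logarithmic loss (Theorems~\ref{thm:spike} and~\ref{thm:large}). For $p=0$ we prove the same bound up to logarithmic factors (Theorem~\ref{thm:zero}). So the protocol of~\cite{WZ18} is essentially optimal on its whole range, and further rounds do not help. This includes $p=1$, where the exact $O(n\log n)$-bit protocol of~\cite{WZ18} requires non-negative entries.

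\head{Set-Intersection Join Size.} For binary matrices, $p=0$ and $\eps\ge1/n$, we prove a lower bound of $(n/\eps)\cdot2^{-O(\sqrt{\log(1/\eps)})}$ (Theorem~\ref{thm:binary}). The previous bound for an unrestricted number of rounds was $\Omega(n/\eps^{2/3})$~\cite{GWWZ15}.

\subsection{Related Work}

Join size estimation in the two-party model was studied by Van Gucht et al.~\cite{GWWZ15}, who showed that one round requires $\Omega(n/\eps^2)$ bits. Gopalan et al.~\cite{GMRSW25} study the additive estimation of $\E f(a,b)$ when each party holds a distribution. They give a debiasing protocol with $\tilde O(n/\eps)$ bits, and a matching lower bound for functions of exponentially small discrepancy, such as inner product modulo $2$. They ask for the complexity when $f$ is set-disjointness, for which they record the bounds $\Omega(n/\sqrt\eps)$ and $O(n/\eps)$. Corollary~\ref{cor:disj} determines the exponent when $\eps\ge1/n$. Rates of $1/\eps$ also occur for trace and Frobenius norm estimation from matrix-vector products~\cite{MMMW21,CHMP26}.

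For a vector of length $n$ and $p>2$, sketches of size $\tilde O(n^{1-2/p}/\eps^2)$ are known~\cite{Gan15}. A recent construction by telescoping appears in~\cite{WXZ26}. With several passes over a stream, the dependence on $\eps$ becomes $\eps^{-4/p}$~\cite{WZ12,WZh21}. These algorithms do not apply efficiently to the $n^2$ entries of $AB$, because one general linear measurement of $AB$ can cost $n^2$ bits. Our protocol builds on the rough-estimate-then-sample scheme of~\cite{WZ18}, on CountSketch~\cite{CCF04}, and on the recursive sketching identity of Braverman and Ostrovsky~\cite{BO10}.

Our lower bounds show that some statistic keeps a large variance given the transcript. Sawettamalya and Yu~\cite{SY26} use this measure to prove a general gap-majority lemma, and Lemma~\ref{lem:comp} is a statement of the same kind. We prove it directly, using the Hellinger method of Bar-Yossef et al.~\cite{BJKS04}. Lemma~\ref{lem:var} is a form of the Gap-Hamming bound~\cite{CR12}, in the spirit of the spectral proofs of Vidick and Sherstov~\cite{Vid12,She12}. A determinant argument like ours is used for Gaussian inputs in~\cite[Lemma~S15]{FD26}. The device of revealing Bob's input in one copy and Alice's input in another is used in~\cite{Yu22,SY26}. We also rely on a theorem of Rao and Yehudayoff~\cite{RY22} and on the graphs of Ruzsa and Szemer\'edi~\cite{RS78}.

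\section{Preliminaries}

Logarithms are to base $2$. Smaller matrices are padded with zeros. We write $H$ for entropy and $I(\cdot\,;\cdot)$ for mutual information. Sending $A$ costs $\tilde O(n^2)$ bits, and $K_p\ge n$ at $\eps=1/n$, so we assume $\eps\ge1/n$ from now on.

\head{Communication Complexity.} Protocols use public coins. The error probability can be reduced to any constant by taking a median of constantly many runs. In lower bounds we append the rounded estimate to the transcript $\Pi$. This costs $O(\log n)$ bits, which is negligible, and changes $\eps$ by a constant factor. Once an input distribution is chosen, we fix the coins by averaging. We often use the \emph{rectangle property}: independent inputs remain independent given the transcript.

Let $h(P,Q)=\big(\frac12\sum_\omega(\sqrt{P(\omega)}-\sqrt{Q(\omega)})^2\big)^{1/2}$ be the Hellinger distance. It is a metric, and $h^2$ is convex in each argument.

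\begin{lemma}[\cite{BJKS04}]\label{lem:hell}
(a) If $\beta$ is a uniform bit and $\Gamma$ has law $P_\beta$, then $I(\beta;\Gamma)\ge h^2(P_0,P_1)$.
(b) If $\Gamma_{u,v}$ is the law of the transcript of a private-coin protocol on input $(u,v)$, then
$h^2(\Gamma_{u,v},\Gamma_{u',v})+h^2(\Gamma_{u,v'},\Gamma_{u',v'})\le2h^2(\Gamma_{u,v},\Gamma_{u',v'})$.
\end{lemma}

\head{Tools and Previous Results.} We use three further results from the literature.

\begin{lemma}[\cite{WZ18}]\label{lem:wz}
For $p\in[0,2]$ we have $R_p(n,\eps)=\tilde O(n/\eps)$, with two rounds.
\end{lemma}

\begin{lemma}[\cite{RY22}]\label{lem:ry}
There is a constant $c_0\ge1$ with the following property. If $a,b$ are independent and uniform on sets $\mathcal A,\mathcal B\subseteq\{\pm1\}^d$ with $|\mathcal A||\mathcal B|\ge2^{1.01d}$, then $\Pr[\langle a,b\rangle=z]\le c_0/\sqrt d$ for every $z$.
\end{lemma}

\begin{lemma}[\cite{Beh46}]\label{lem:behrend}
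There is a constant $c_B$ such that every $[k]$ has a subset of size at least $k2^{-c_B\sqrt{\log k}}$ with no non-trivial three-term arithmetic progression.
\end{lemma}

If $x$ is a random integer vector with covariance matrix $\Sigma$, then
\begin{equation}\label{eq:maxent}
H(x)\le\tfrac12\log\det\big(2\pi e(\Sigma+I/12)\big).
\end{equation}
To see this, add an independent uniform point of the unit cube, and use the fact that Gaussians maximize differential entropy.

\head{Conditional Variance.} Each of our lower bounds compares the next two lemmas.

\begin{lemma}\label{lem:clip}
Suppose $\E(Z-\E Z)^4\le3\sigma^4$. Let $\hat Z$ be a function of $W$ with $\Pr[|\hat Z-Z|>\gamma\sigma]\le\gamma\le1$. Then $\E\,\var[Z\mid W]\le16\sqrt\gamma\,\sigma^2$.
\end{lemma}

\begin{proof}
Let $[\cdot]$ denote clipping to the interval $\E Z\pm\gamma^{-1/4}\sigma$. The moment bound gives $\E(Z-[Z])^2\le3\sqrt\gamma\sigma^2$. Also $\E([Z]-[\hat Z])^2\le\gamma^2\sigma^2+4\sqrt\gamma\sigma^2$. Hence $\E\,\var[Z\mid W]\le\E(Z-[\hat Z])^2\le16\sqrt\gamma\sigma^2$.
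\end{proof}

The moment hypothesis holds with $\sigma=\sqrt N$ for a sum of $N$ independent variables in $[0,1]$. It also holds with $\sigma=\sqrt N$ for $x^TUy$, when $x,y\in\{\pm1\}^N$ are independent and uniform and $U$ is orthogonal.

\begin{lemma}\label{lem:var}
Let $x,y$ be random vectors of length $N$ that are independent given $W$. Let $Z=x^TUy+f(x,W)+g(y,W)$, where $U$ is a fixed orthogonal matrix and $f,g$ are arbitrary.
\begin{enumerate}
\item[(a)] If all coordinates lie in $\{0,\dots,L-1\}$, then
\[
\E\,\var[Z\mid W]\ge N\left(\frac{4^{H(x,y\mid W)/N}}{(2\pi e)^2}-\frac{(L-1)^2}{24}-\frac1{144}\right).
\]
\item[(b)] If all coordinates are $\pm1$, then $\E\,\var[Z\mid W]\ge N/11-2\big(2N-H(x,y\mid W)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both bounds are convex in the entropy, so we may assume that $W$ is constant. Let $\Sigma$ and $\Sigma'$ be the covariance matrices of $x$ and $Uy$. The variable $(x-\E x)^TU(y-\E y)$ is orthogonal to every function of $x$ alone and of $y$ alone. Therefore $\var[Z]\ge\tr(\Sigma\Sigma')$.

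Put $P=\Sigma+I/12$ and $Q=\Sigma'+I/12$. The eigenvalues of $PQ$ are positive, so the AM--GM inequality and~\eqref{eq:maxent} give
\[
\tr(PQ)/N\ge(\det P\det Q)^{1/N}\ge4^{H(x,y)/N}/(2\pi e)^2 .
\]
Since $\tr\,\Sigma$ and $\tr\,\Sigma'$ are at most $N(L-1)^2/4$, part (a) follows.

For (b), write $H(x,y)=2N-\Delta$ and apply (a) with $L=2$ to $(x+\mathbf 1)/2$ and $(y+\mathbf 1)/2$. This gives
\[
\var[Z]\ge N\big(0.877\cdot4^{-\Delta/N}-7/9\big)\ge N/11-2\Delta. \qedhere
\]
\end{proof}

\section{$(1+\eps)$-Approximation of $\ell_p$ ($p>2$)}

\subsection{A Sketch with Additive Error}

Our protocol needs a sketch whose error is controlled by the $\ell_2$-norm, and which never overestimates.

\begin{lemma}\label{lem:sketch}
For $p\ge2$ and $k\ge1$ there is a random $\{0,\pm1\}$-matrix $S$ with $\tilde O(k)$ rows such that the following holds for each $x\in\mathbb R^n$. From $S$, its random choices, and $Sx$, one can compute $r\ge0$ such that, with probability $1-n^{-10}$,
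\[
\norm x_p-\norm x_2/\sqrt k\le r\le\norm x_p .
\]
\end{lemma}

\begin{proof}
Let $T=\lceil\log(100n)\rceil$. Choose sets $[n]=S_0\supseteq S_1\supseteq\dots\supseteq S_T$ by keeping each element of $S_\ell$ independently with probability $1/2$. With probability $0.99$ the set $S_T$ is empty.

For each $\ell<T$, take $4R$ independent CountSketch tables of the restriction of $x$ to $S_\ell$, where $R=\Theta(\log n)$. A table sends each coordinate, with a random sign, to a random one of $b$ buckets, and stores the bucket sums. Fix $S_\ell$ and $j\in S_\ell$. Each table yields an estimate of $x_j$ whose error is symmetric and has variance
\[
\sigma_{\ell,j}^2=\frac1b\sum_{j'\in S_\ell\setminus\{j\}}x_{j'}^2 .
\]
Discard the $R$ smallest and the $R$ largest estimates, and let $J$ be the smallest interval containing the rest. An estimate is at most $x_j$ with probability at least $1/2$, and likewise at least $x_j$. It is off by more than $3\sigma_{\ell,j}$ with probability at most $1/9$. By Chernoff bounds, with probability $1-n^{-3}$ we have $x_j\in J\subseteq[x_j-3\sigma_{\ell,j},x_j+3\sigma_{\ell,j}]$. In that case $w_{\ell,j}=\min_{z\in J}|z|^p$ satisfies
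\begin{equation}\label{eq:w}
0\le|x_j|^p-w_{\ell,j}\le3p\,\sigma_{\ell,j}|x_j|^{p-1}.
\end{equation}

For $j\in S_\ell$ let $\xi_{\ell,j}=-1$ if $j\in S_{\ell+1}$, and $\xi_{\ell,j}=1$ otherwise. Our estimate of $\norm x_p^p$ is
\[
\hat f=\sum_{\ell<T}2^\ell\sum_{j\in S_\ell}\xi_{\ell,j}w_{\ell,j}.
\]
If $S_T$ is empty and each $w_{\ell,j}$ is replaced by $|x_j|^p$, this sum telescopes to $\norm x_p^p$. Let $d_{\ell,j}=|x_j|^p-w_{\ell,j}$ if $j\in S_\ell$ and~\eqref{eq:w} holds, and let $d_{\ell,j}=0$ otherwise. With probability $0.98$, the error $\norm x_p^p-\hat f$ equals
\[
Z=\sum_{\ell<T}2^\ell\sum_{j\in S_\ell}\xi_{\ell,j}d_{\ell,j}.
\]
Given $S_0,\dots,S_\ell$ and all hash functions and signs of the tables, the $\xi_{\ell,j}$ are independent uniform signs, while the $d_{\ell,j}$ and all earlier terms are fixed. So the terms of $Z$ are orthogonal. Two distinct coordinates both lie in $S_\ell$ with probability $4^{-\ell}$, and hence
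\[
\E Z^2=\sum_{\ell,j}4^\ell\,\E d_{\ell,j}^2\le\frac{9p^2T}{b}\norm x_2^2\sum_j|x_j|^{2p-2}\le\frac{9p^2T}{b}\norm x_2^2\norm x_p^{2p-2}.
\]
Take $b$ to be a large multiple of $p^2Tk$, and set $\hat r=\max\{\hat f,0\}^{1/p}$. For $u,v\ge0$ we have $|u^p-v^p|\ge|u-v|v^{p-1}$. Chebyshev's inequality therefore gives $|\hat r-\norm x_p|\le\norm x_2/(4\sqrt k)$ with probability $0.9$. A median of $O(\log n)$ copies reduces the failure probability to $n^{-11}$.

The same construction with $p=2$ and $k=1$ gives $\hat s\in[\frac34\norm x_2,\frac54\norm x_2]$. Output $r=\max\{0,\hat r-\hat s/(3\sqrt k)\}$.
\end{proof}

\subsection{The Protocol}

\noindent{\bf The Idea.\ \ } Alice can sketch all rows of $C$ at once, but the sketch is poor on rows of large $\ell_2$-norm. She keeps those rows and the rows of large estimated $\ell_p$-norm. She subsamples the others, and uses their estimates to cancel most of the sampling error. The columns are now shorter, so their $\ell_2$-norms are better controlled, and Bob does the same to them. The parties alternate until the matrix is small enough to send.

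\head{Algorithm.} Initially all rows of $A$ and all columns of $B$ are \emph{live}. Deleting a row or column replaces it by zeros. Each party has a counter, initially $0$. The parameters are a number $k$ and integers $q_0,q_1,\ldots\ge8$. We write $F=F_p$.

\begin{framed}
\noindent{\bf Algorithm 1.} Set $m\gets n$ and $t\gets0$. While $m>k$, do Steps 1--5 with $q=q_t$ and $g=\lceil m/q^p\rceil$.
\begin{enumerate}
\item Bob sends $BS^T$, for fresh sketches $S$ from Lemma~\ref{lem:sketch} with parameters $(p,k)$ and $(2,4)$. From $ABS^T$, Alice obtains for each row $C_i$ of the current product numbers $r_i,s_i\ge0$ with
\[
\norm{C_i}_p-\norm{C_i}_2/\sqrt k\le r_i\le\norm{C_i}_p,\qquad\norm{C_i}_2/2\le s_i\le\norm{C_i}_2 .
\]
\item Alice marks the $g$ live rows with largest $s_i$ and the $g$ live rows with largest $r_i$ (all live rows, if there are fewer than $g$). The unmarked live rows are \emph{light}.
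\item For each light row $i$ she draws an independent bit $\chi_i$ with mean $q^{-p}$. She multiplies row $i$ of $A$ by $q$ if $\chi_i=1$, and deletes it otherwise. She adds $\Delta=\sum_{i\text{ light}}(1-q^p\chi_i)r_i^p$ to her counter.
\item The parties repeat Steps 1--3 on the transposed product, with their roles exchanged.
\item If more than $m/q$ rows or columns are live, abort. Otherwise set $m\gets m/q$ and $t\gets t+1$.
\end{enumerate}
Finally Alice sends her live rows and her counter, rounded to within $\eps/2$. Bob outputs $F$ of the current product plus the two counters.
\end{framed}

\begin{theorem}\label{thm:upper}
Let $p>2$. For every integer $q\ge8$ there is a protocol that outputs $(1\pm\eps)F_p(AB)$ with probability $0.8$, using $\tilde O(q^{2p}nK_p)$ bits and $O(1+\log_qn)$ rounds. For $p\ne4$ there is also one with $\tilde O(nK_p)$ bits and $O(\log\log n)$ rounds.
\end{theorem}

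The other round bounds in the introduction follow by taking $q=\lceil\log n\rceil$ and $q=\lceil n^{\delta/(2p)}\rceil$.

\head{Correctness.} Call one execution of Steps 1--3 a \emph{reduction}, and put
\[
v(m)=m^{-2/p}k^{-1}+m^{p/2-2}k^{-p/2}.
\]

\begin{lemma}\label{lem:step}
Suppose a reduction turns $C$ into $C'$, that $C$ has at most $m$ live columns, and that the inequalities in Step 1 hold. Then, over the choice of the $\chi_i$, the error $F(C')+\Delta-F(C)$ has mean $0$ and variance $O(q^{2p}v(m))\,F(C)^2$.
\end{lemma}

\begin{proof}
If $F(C)=0$ or no row is light, the error is $0$. Otherwise normalize $F(C)=1$ and write $\rho_i=\norm{C_i}_p$. The error is
\[
\sum_{i\text{ light}}(q^p\chi_i-1)(\rho_i^p-r_i^p).
\]
It has mean $0$ and variance at most $q^p\sum_{i\text{ light}}(\rho_i^p-r_i^p)^2$.

Any set of $g$ rows contains a row $i'$ with $\rho_{i'}\le g^{-1/p}$. Apply this to the rows with largest $s_i$. For every light row $i$, H\"older's inequality gives
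\[
\norm{C_i}_2\le2s_i\le2s_{i'}\le2\norm{C_{i'}}_2\le2m^{1/2-1/p}g^{-1/p}.
\]
Hence $0\le\rho_i-r_i\le\tau$, where $\tau=2m^{1/2-1/p}g^{-1/p}k^{-1/2}$. The same argument for the rows with largest $r_i$ gives $r_i\le g^{-1/p}$, so $\rho_i\le g^{-1/p}+\tau$. Since $\sum_i\rho_i^p=1$,
\[
\sum_{i\text{ light}}(\rho_i^p-r_i^p)^2\le p^2\tau^2\sum_{i\text{ light}}\rho_i^{2p-2}\le p^2\tau^2(g^{-1/p}+\tau)^{p-2}=O\big(\tau^2g^{-1+2/p}+\tau^p\big).
\]
Finally, $g\ge m/q^p$ gives $\tau^2g^{-1+2/p}\le4q^pm^{-2/p}k^{-1}$ and $\tau^p\le2^pq^pm^{p/2-2}k^{-p/2}$.
\end{proof}

Let $T=\lceil\log n\rceil$, which bounds the number of iterations. Suppose that every iteration satisfies
\begin{equation}\label{eq:cond}
m/q_t^p\ge T^2\qquad\text{and}\qquad q_t^{2p}\,v(m)\le\frac{\eps^2}{c_1T^3},
\end{equation}
where $c_1$ is a large constant. We show that the output is then correct.

All sketches succeed with probability $1-o(1)$. The number of light rows surviving a reduction is binomial with mean at most $g$, so it exceeds $2g$ with probability at most $e^{-T^2/3}$. Otherwise at most $4g\le8m/q^p\le m/q$ rows stay live. So the algorithm aborts with probability $o(1)$.

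Let $F^*$ be the quantity to be estimated. The value of $F$ on the current product is a non-negative martingale. By the maximal inequality, it stays below $20F^*$ with probability $0.95$ when $F^*>0$. By Lemma~\ref{lem:step}, \eqref{eq:cond} and Chebyshev's inequality, a reduction has error at most $\eps F(C)/(80T)$, except with probability $1/(40T)$.

There are at most $2T$ reductions, and before rounding the output equals $F^*$ plus the sum of their errors. With probability $0.9-o(1)$ this sum is at most $\eps F^*/2$ in absolute value. If $F^*>0$ then $F^*\ge1$, so the rounding is harmless. If $F^*=0$ then both counters are $0$ and the output is $0$.

\head{Complexity.} Set $\Gamma=2c_1q^{2p}T^3$ and $k=\lceil\Gamma K_p\rceil$. If $k\ge n$, Alice simply sends $A$. By the definition of $K_p$,
\[
k^{-1-2/p}\le\eps^2/\Gamma,\qquad\text{and}\qquad n^{p/2-2}k^{-p/2}\le\eps^2/\Gamma\ \text{ if }p>4 .
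\]
For $k<m\le n$ define
\[
c=\min\{2/p,\,|p/2-2|\},\qquad
\mu=\begin{cases}m/k,&p\le4,\\ \min\{m/k,\,n/m\},&p>4.\end{cases}
\]
The first term of $v(m)$ equals $k^{-1-2/p}(m/k)^{-2/p}$. The second equals $k^{-2}(m/k)^{-(2-p/2)}$, and also equals $n^{p/2-2}k^{-p/2}(n/m)^{-(p/2-2)}$. Using the former expression for $p\le4$ and the latter for $p>4$, we get
\begin{equation}\label{eq:v}
v(m)\le2\mu^{-c}\eps^2/\Gamma .
\end{equation}
So the constant choice $q_t=q$ satisfies~\eqref{eq:cond}, and it takes $O(1+\log_qn)$ iterations.

If $p\ne4$ then $0<c\le1$. Take $q=8$ in the definition of $k$, and let $q_t=\max\{8,\lfloor\mu^{c/(2p)}\rfloor\}$. Then $q_t^{2p}\le8^{2p}\mu^c$ and $m/q_t^p\ge k/8^p$, so~\eqref{eq:cond} holds by~\eqref{eq:v}. Each iteration divides $m$ by at least $\max\{8,\mu^{c/(4p)}\}$. Thus $\log(n/m)$ grows geometrically while $\mu=n/m$, and $\log(m/k)$ decays geometrically while $\mu=m/k$. There are $O(\log\log n)$ iterations.

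In both cases the product of the $q_t$ is at most $n^2$, so all entries remain polynomially bounded integers. An iteration takes two messages of $\tilde O(nk)$ bits, and the final message also has $\tilde O(nk)$ bits. This proves Theorem~\ref{thm:upper}.

\section{Lower Bounds for General Matrices}

The three theorems of this section give the lower bound in Theorem~\ref{thm:main}. All hard instances have entries of size $O(n)$.

\subsection{A Lower Bound for $p>0$}

\begin{theorem}\label{thm:spike}
For every $p>0$ we have $R_p(n,\eps)=\Omega\big(n\cdot\min\{n,\ \eps^{-1}+\eps^{-2p/(p+2)}\}\big)$.
\end{theorem}

We add a large known matrix $\Lambda P$ to a random product $G$. To first order, $F_p$ then measures $\langle P,G\rangle$, which is an inner product of the entire inputs. A Hadamard matrix $P$ gives the term $\eps^{-1}$, and the identity gives the term $\eps^{-2p/(p+2)}$.

\begin{proof}
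Let $d=\lfloor n/2\rfloor$, and let $k\le d$ be a power of two. Let $P$ be either a $k\times k$ Hadamard matrix, in which case we put $s=k$, or the identity, in which case we put $s=1$. We use the identity only when $p\ge2$. In both cases $P$ has $sk$ non-zero entries and $P/\sqrt s$ is orthogonal.

Alice gets a uniform $X\in\{\pm1\}^{k\times d}$, and Bob gets an independent uniform $Y\in\{\pm1\}^{d\times k}$. Put $G=XY$ and $Z=\sum_{i,j}P_{i,j}G_{i,j}$. List the columns of $X$ in a vector $x$ and the rows of $Y$ in a vector $y$, both of length $N=kd$. Then $Z=\sqrt s\,x^TUy$, where $U$ is block diagonal with $d$ blocks $P/\sqrt s$. Put $\sigma=\sqrt{sN}$.

Fix a small constant $\gamma>0$, and then a large constant $\theta$. Let $\Lambda=\lceil\theta(k/s)^{1/p}\sqrt d\,\rceil$. The parties run the given protocol on both products
\[
C^\pm=\begin{bmatrix}\pm X&\Lambda P\end{bmatrix}\begin{bmatrix}Y\\ I\end{bmatrix}=\Lambda P\pm G .
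\]
By Khintchine's inequality, $\E|G_{i,j}|^r=O(d^{r/2})$ for each fixed $r>0$. Hence
\begin{equation}\label{eq:size}
\E F_p(C^\pm)=O(sk\Lambda^p+k^2d^{p/2})=O(sk\Lambda^p).
\end{equation}

Let $\psi(u)=|1+u|^p-|1-u|^p-2pu$. This function is odd, and $|\psi(u)|=O(|u|^3+|u|^{p+3})$ on all of $\mathbb R$. The entries outside the support of $P$ contribute equally to $F_p(C^+)$ and $F_p(C^-)$, so
\[
\frac{F_p(C^+)-F_p(C^-)}{2p\Lambda^{p-1}}=Z+Z',\qquad Z'=\frac\Lambda{2p}\sum_{(i,j):P_{i,j}\ne0}\psi(P_{i,j}G_{i,j}/\Lambda).
\]
The terms of $Z'$ are orthogonal. Indeed, given two distinct positions, negating a suitable row of $X$ or column of $Y$ negates one term and leaves the other unchanged. Therefore
\[
\E Z'^2=O\big(sk\Lambda^2(\sqrt d/\Lambda)^6\big)=O(\sigma^2/\theta^4).
\]
For large $\theta$ we get $|Z'|\le\gamma\sigma/2$ with probability $1-\gamma/3$.

Amplify the protocol so that both runs succeed with probability $1-\gamma/3$. By~\eqref{eq:size} and Markov's inequality, with probability $1-2\gamma/3$ the two outputs determine $Z+Z'$ up to an error of
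\[
O(\eps sk\Lambda/\gamma)=O\big(\eps\sqrt{sk}\,(k/s)^{1/p}\,\theta/\gamma\big)\cdot\sigma .
\]
So if $\eps\sqrt{sk}\,(k/s)^{1/p}$ is below a suitable constant, the transcript $\Pi$ determines $Z$ to within $\gamma\sigma$ with probability $1-\gamma$.

Suppose $\Pi$ has at most $c$ bits. Given $\Pi$, the vectors $x,y$ are independent, and $H(x,y\mid\Pi)\ge2N-c$. Lemmas~\ref{lem:clip} and~\ref{lem:var}(b) give $N/11-2c\le16\sqrt\gamma N$. Hence $c=\Omega(nk)$.

With $s=k$ we may take $k=\Theta(\min\{n,1/\eps\})$. With $s=1$ we may take $k=\Theta(\min\{n,\eps^{-2p/(p+2)}\})$. For $p<2$ the first choice already gives the claim.
\end{proof}

\subsection{A Lower Bound for $p>4$}

\begin{theorem}\label{thm:large}
For every $p>4$ we have $R_p(n,\eps)=\Omega\big(\min\{n^2,\ n^{2-4/p}\eps^{-4/p}\}\big)$.
\end{theorem}

We reduce from a counting problem that will be used again in Section~\ref{sec:binary}.

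\medskip\noindent{\em The COUNT Problem.} Let $w_a=(u_a,v_a)$, for $a=0,\dots,\ell$, be a \emph{path} of input pairs, meaning that consecutive pairs agree in at least one component. For $x,y\in\{\pm1\}$ define the \emph{corner} $w(x,y)$ as follows. Its first component is $u_0$ if $x=-1$ and $u_\ell$ if $x=1$. Its second component is $v_0$ if $y=-1$ and $v_\ell$ if $y=1$. Fix $\phi:\{\pm1\}^2\to\{0,1\}$ whose multilinear expansion has a non-zero coefficient of $xy$. This coefficient has absolute value at least $1/4$.

The input consists of $N$ groups of $m$ cells. Each cell holds a pair, whose first component goes to Alice and second to Bob. The following choices are all independent.
\begin{itemize}
\item For each group $i$, the index $J_i$ is $0$ with probability $1/2$ and otherwise uniform in $[m]$. The pair $z_i=(x_i,y_i)$ is uniform in $\{\pm1\}^2$.
\item For each cell $(i,t)$, the index $D_{i,t}$ is uniform in $[\ell]$, and $\beta_{i,t}$ is a uniform bit.
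\end{itemize}
Cell $(i,t)$ holds the corner $w(z_i)$ if $t=J_i$. Otherwise it is \emph{ordinary} and holds $w_{D_{i,t}-\beta_{i,t}}$. The goal is to estimate $Z=\sum_{i:J_i\ne0}\phi(z_i)$.

\begin{lemma}\label{lem:comp}
There is an absolute constant $\gamma>0$ with the following property. Suppose some function of $J$ and the transcript of a $c$-bit protocol is within $\gamma\sqrt N$ of $Z$ with probability $1-\gamma$. Then $c=\Omega(Nm/\ell^2)$.
\end{lemma}

\begin{proof}
Given $(J,D)$, each of the variables $\beta_{i,t},x_i,y_i$ affects the input of at most one party. So $x$ and $y$ are independent given $W=(\Pi,J,D)$. Apply Lemma~\ref{lem:var}(b), for each value of $J$, to the coordinates with $J_i\ne0$. There are $N/2$ of them on average, and their entropy deficiency is at most that of all of $z$. Together with Lemma~\ref{lem:clip}, this gives
\[
\tfrac1{16}\big(N/22-2I(z;\Pi\mid J,D)\big)\le\E\,\var[Z\mid W]\le16\sqrt\gamma N .
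\]
Thus $I(z;\Pi\mid J,D)=\Omega(N)$ for small $\gamma$. It remains to show that $I(z;\Pi\mid J,D)=O(\ell^2c/m)$.

Fix a cell $(i,t)$ and a value of $\omega=(J_{-i},D_{-(i,t)},z_{<i})$. Define a private-coin protocol $\Gamma$ on a single pair. The parties put the pair in cell $(i,t)$, make the other cells of group $i$ ordinary, sample everything else privately according to $\omega$, and run the given protocol. Let $\delta_{i,t,\omega}=h(\Gamma_{w_0},\Gamma_{w_\ell})$.

On the event $J_i=0$, Lemma~\ref{lem:hell}(a) and the triangle inequality give
\[
I(\beta_{i,t};\Pi\mid J,D,z_{<i})\ge\frac12\,\E_\omega\,\frac1\ell\sum_{a=1}^\ell h^2(\Gamma_{w_{a-1}},\Gamma_{w_a})\ge\frac{\E_\omega\,\delta_{i,t,\omega}^2}{2\ell^2}.
\]
By the chain rule and independence, the left sides sum over $(i,t)$ to at most $I(\beta,z;\Pi\mid J,D)\le c$. Therefore
\begin{equation}\label{eq:hsum}
\sum_{i,t}\E_\omega\,\delta_{i,t,\omega}^2\le2\ell^2c .
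\end{equation}

By Lemma~\ref{lem:hell}(b), the laws of $\Gamma$ on the four corners are within distance $O(\delta_{i,t,\omega})$ of each other. Let $P$ be one of them and $\bar P$ their average. Since $P\le4\bar P$,
\[
\sum\frac{(P-\bar P)^2}{\bar P}\le18\,h^2(P,\bar P)=O(\delta_{i,t,\omega}^2).
\]
The left side bounds the relative entropy of $P$ from $\bar P$, up to a constant factor. Hence $I(z_i;\Pi\mid\omega,D_{i,t},J_i=t)=O(\delta_{i,t,\omega}^2)$ for each value of $\omega$. When $J_i=0$ the pair $z_i$ is not used. So
\[
I(z;\Pi\mid J,D)=\sum_iI(z_i;\Pi\mid J,D,z_{<i})=\frac1{2m}\sum_{i,t}O\big(\E_\omega\,\delta_{i,t,\omega}^2\big),
\]
which is $O(\ell^2c/m)$ by~\eqref{eq:hsum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $d=\lfloor n/2\rfloor$. For a small constant $\alpha>0$, put
\[
N=\lfloor\alpha\min\{\eps^{-2},d^2\}\rfloor,\qquad m=\lfloor d^2/N\rfloor,\qquad\kappa=\lceil m^{1/p}\rceil .
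\]
Use the path $(0,0),(1,0),(1,1),(2,1),\dots,(\kappa,\kappa)$, which has $\ell=2\kappa$, and let $\phi(x,y)=(1-xy)/2$. Alice and Bob write their components of the $Nm$ cells into corresponding positions of $d\times d$ matrices $A'$ and $B'$. As in~\cite{WZ18}, we turn a sum into a product by
\[
C=\begin{bmatrix}A'&-I\end{bmatrix}\begin{bmatrix}I\\B'\end{bmatrix}=A'-B'.
\]

Each ordinary cell contributes an independent uniform bit to $F_p(C)$, and the corner of group $i$ contributes $\kappa^p\phi(z_i)$. So $F_p(C)=\kappa^pZ+Z'\le2N\kappa^p$, where $Z'$ is binomial given $J$, with variance at most $Nm$.

Subtract $\E[Z'\mid J]$ from the output of the amplified protocol and divide by $\kappa^p$. With probability $1-\gamma$, the result is within $2\eps N+O(\sqrt{N/(\gamma m)})$ of $Z$. This is at most $\gamma\sqrt N$ when $\alpha$ is small. Lemma~\ref{lem:comp} gives the lower bound
\[
\Omega(Nm/\kappa^2)=\Omega\big(n^2(N/n^2)^{2/p}\big). \qedhere
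\]
\end{proof}

\subsection{A Lower Bound for $p=0$}

\begin{theorem}\label{thm:zero}
We have $R_0(n,\eps)=\Omega\big(\frac n{\log n}\cdot\min\{\frac1\eps,\frac n{\log^2n}\}\big)$.
\end{theorem}

A random product has few zero entries. To create many, we give the parties a \emph{hint} that cancels the product up to a small random matrix. The main step is to show that this small matrix stays almost entirely hidden, although the hint depends on both inputs.

\begin{lemma}\label{lem:pair}
Let $a,b\in\{\pm1\}^d$ be jointly distributed so that $\langle a,b\rangle$ is constant. Let $\Delta=2d-H(a)-H(b)$. For large $d$,
\[
I(a;b)\ge\tfrac12\log d-O\big(1+\Delta(\log d)/d\big).
\]
\end{lemma}

\begin{proof}
Let $z$ be the value of $\langle a,b\rangle$. Call a value of $a$ \emph{heavy} if its probability exceeds $2^{-3d/4}$, and similarly for $b$. There are at most $2^{3d/4}$ heavy values, so $H(a)\le1+d-\Pr[a\text{ heavy}]\cdot d/4$. Let $\mathcal E$ be the event that neither $a$ nor $b$ is heavy and $\langle a,b\rangle=z$. Under the joint law, $\mathcal E$ has probability $\pi\ge1-4(\Delta+2)/d$.

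The law of $a$, restricted to its non-heavy values, is pointwise at most a mixture of uniform distributions on sets of size $\lfloor2^{3d/4}\rfloor$. The same holds for $b$. By Lemma~\ref{lem:ry}, the probability of $\mathcal E$ under the product of the marginals is at most $c_0/\sqrt d$. Data processing for relative entropy now gives $I(a;b)\ge\pi\log(\sqrt d/c_0)-1$.
\end{proof}

\noindent{\em The HINT Distribution.} Let $2\le L\le\sqrt d$ and $k\le d/\log^2d$. Choose
\[
X\in\{\pm1\}^{k\times d},\qquad Y\in\{\pm1\}^{d\times k},\qquad x\in\{0,\dots,L-1\}^{k\times k}
\]
independently and uniformly, and let $M=XY-x$. Alice gets $(X,M)$ and Bob gets $(Y,M)$.

\begin{lemma}\label{lem:hint}
There is a constant $c_2$, independent of $L$, with the following property. For every deterministic protocol with at most $kd/\log d$ bits, both $H(x\mid\Pi,M,Y)$ and $H(x\mid\Pi,M,X)$ are at least $k^2(\log L-c_2)$.
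\end{lemma}

\begin{proof}
All constants in this proof are absolute. Put $G=XY$ and $V=(\Pi,M)$. We compare the dependence between $X$ and $Y$ given $V$ with their dependence given $(V,G)$.

Each message is a function of $M$, the earlier messages, and one of $X,Y$. By the chain rule, conditioning on it cannot increase the mutual information between $X$ and $Y$. Also, each entry of $M$ has variance at most $2d$, so its entropy is at most $\frac12\log d+O(1)$ by~\eqref{eq:maxent}. Therefore
\begin{equation}\label{eq:up}
I(X;Y\mid V)\le I(X;Y\mid M)\le I(X;M\mid Y)\le H(M)-H(x)\le k^2\big(\tfrac12\log d-\log L+O(1)\big).
\end{equation}

Let $a_i$ be the rows of $X$ and $b_j$ the columns of $Y$. Put $V_{i,j}=(V,G,a_{<i},b_{<j})$. Two applications of the chain rule give
\[
I(X;Y\mid V,G)=\sum_{i,j}I(a_i;b_j\mid V_{i,j}).
\]
For each $j$,
\[
\sum_i\big(d-H(a_i\mid V_{i,j})\big)=I(X;V,G\mid b_{<j})\le H(V,G)\le\frac{kd}{\log d}+O(k^2\log d)=O\Big(\frac{kd}{\log d}\Big).
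\]
Symmetrically, $\sum_j(d-H(b_j\mid V_{i,j}))=O(kd/\log d)$ for each $i$. The inner product $\langle a_i,b_j\rangle$ is constant given $V_{i,j}$. So Lemma~\ref{lem:pair} applies to each value of $V_{i,j}$, and the averaged deficiencies $\Delta$ sum to $O(k^2d/\log d)$. Hence
\begin{equation}\label{eq:down}
I(X;Y\mid V,G)\ge k^2\big(\tfrac12\log d-O(1)\big).
\end{equation}

Finally, $G$ and $x$ determine each other given $M$, so
\[
I(X;Y\mid V,G)\le I(X;Y,G\mid V)\le I(X;Y\mid V)+H(x\mid V,Y).
\]
Combining this with~\eqref{eq:up} and~\eqref{eq:down} bounds $H(x\mid V,Y)$. Exchanging $X$ and $Y$ in the last display bounds $H(x\mid V,X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Fix an integer constant $L\ge2$ with $L^416^{-c_2}/(2\pi e)^2-L^2\ge1$. Then fix $\gamma>0$ with $16\sqrt\gamma L^4<1$. Put
\[
d=\lfloor n/3\rfloor,\qquad k=\big\lfloor\min\{\gamma/(L^2\eps),\ d/\log^2d\}\big\rfloor,\qquad N=k^2 .
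\]
Take two independent copies $(X_1,Y_1,x,M_1)$ and $(X_2,Y_2,y,M_2)$ of the HINT distribution. Let $\mathbf J$ be the $k\times k$ all-ones matrix. For each $w\in\{0,\dots,L^2-1\}$, the parties run the $F_0$ protocol on
\[
\begin{bmatrix}X_1&LX_2&-M_1-LM_2-w\mathbf J\end{bmatrix}\begin{bmatrix}Y_1\\Y_2\\I\end{bmatrix}=x+Ly-w\mathbf J .
\]
The zero entries of this product are the positions where $(x_{i,j},y_{i,j})=(w\bmod L,\lfloor w/L\rfloor)$. So the parties learn the number of positions of each type to within $\eps N$. They therefore learn $Z=\sum_{i,j}x_{i,j}y_{i,j}$ to within $L^4\eps N\le\gamma L^2k$. Achieving this with probability $1-\gamma$ takes constantly many runs in total. Let $\Pi$ be their joint transcript, and put
\[
W=(\Pi,M_1,M_2,Y_1,X_2).
\]
Lemma~\ref{lem:clip}, with $\sigma=L^2k$, gives $\E\,\var[Z\mid W]\le16\sqrt\gamma L^4N<N$.

Suppose that $\Pi$ has at most $kd/\log d$ bits. Condition on $(M_1,M_2,Y_1,X_2)$. Then Alice's input and $x$ are functions of $X_1$, while Bob's input and $y$ are functions of $Y_2$. Moreover $X_1$ and $Y_2$ are independent, since they belong to different copies. By the rectangle property, $x$ and $y$ are independent given $W$.

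Fixing the whole second copy leaves a deterministic protocol on the first. So Lemma~\ref{lem:hint} gives $H(x\mid W)\ge N(\log L-c_2)$. Fixing the first copy gives the same bound for $H(y\mid W)$. By Lemma~\ref{lem:var}(a),
\[
\E\,\var[Z\mid W]\ge N\big(L^416^{-c_2}/(2\pi e)^2-L^2\big)\ge N,
\]
a contradiction. Hence $R_0(n,\eps)=\Omega(kd/\log d)$.
\end{proof}

\section{A Lower Bound for Binary Matrices}\label{sec:binary}

\begin{theorem}\label{thm:binary}
Let $1/n\le\eps\le\eps_0$. Approximating $F_0(AB)$ within a factor $1\pm\eps$ for $A,B\in\{0,1\}^{n\times n}$ requires $(n/\eps)\cdot2^{-O(\sqrt{\log(1/\eps)})}$ bits, in any number of rounds.
\end{theorem}

Binary entries cannot cancel. Instead, we pack almost $k^2$ independent disjointness instances, each of length about $n/k$, into a product of side $O(k)$. We then force every other entry to be non-zero.

\begin{proof}
Let $\gamma<1$ be the constant of Lemma~\ref{lem:comp}, and put
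\[
k=\Big\lfloor\frac{\gamma}{9\eps}\,2^{-c_B\sqrt{\log(1/\eps)}}\Big\rfloor\le n/9 .
\]
Let $S\subseteq[k]$ be given by Lemma~\ref{lem:behrend}. Put $N=k|S|$ and $m=\lfloor n/(2k)\rfloor$. Note that $9\eps k^2\le\gamma\sqrt N$.

Take the COUNT problem with the path $(1,0),(0,0),(0,1)$ and with $\phi(x,y)=(1-x)(1+y)/4$. Then $Z$ is the number of groups that contain a cell $(1,1)$. Index the groups by $(g,s)\in[k]\times S$, and let $(u_{g,s,t},v_{g,s,t})$ be the pair in cell $t$ of group $(g,s)$.

\medskip\noindent{\em Input Reduction.} Define a $3k\times km$ matrix $A'$ and a $km\times3k$ matrix $B'$ by
\[
A'_{g+s,\,(g,t)}=u_{g,s,t},\qquad B'_{(g,t),\,g+2s}=v_{g,s,t},
\]
with all other entries $0$. Assign to group $(g,s)$ the position $(g+s,g+2s)$. Distinct groups get distinct positions.

Suppose that an inner index $(g',t)$ contributes to $A'B'$ at this position. Then $g+s=g'+s_1$ and $g+2s=g'+2s_2$ for some $s_1,s_2\in S$. It follows that $s+s_1=2s_2$, so $s=s_1=s_2$ and $g'=g$. Thus
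\[
(A'B')_{g+s,\,g+2s}=\sum_tu_{g,s,t}\,v_{g,s,t}.
\]
Let $Q\in\{0,1\}^{3k\times3k}$ be $0$ at the $N$ assigned positions and $1$ elsewhere. Set
\[
A=\begin{bmatrix}A'&Q\end{bmatrix},\qquad B=\begin{bmatrix}B'\\I\end{bmatrix}.
\]
These matrices are binary, and their inner dimension is $km+3k\le n$. Since $AB=A'B'+Q$, we have $F_0(AB)=9k^2-N+Z$.

A $(1\pm\eps)$-approximation therefore determines $Z$ to within $9\eps k^2\le\gamma\sqrt N$. By Lemma~\ref{lem:comp} with $\ell=2$, it costs $\Omega(Nm)=\Omega(n|S|)$ bits.
\end{proof}

The proof only needs additive error $\eps\cdot(3k)^2$. Giving Alice the uniform distribution on the rows of $A$, and Bob the uniform distribution on the columns of $B$, yields the following.

\begin{corollary}\label{cor:disj}
Let $1/n\le\eps\le\eps_0$, and suppose that Alice and Bob each hold a distribution on subsets of $[n]$. Estimating, to additive error $\eps$, the probability that two independent samples intersect requires $(n/\eps)\cdot2^{-O(\sqrt{\log(1/\eps)})}$ bits.
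\end{corollary}

\section{Concluding Remarks}

Lemma~\ref{lem:wz} and Theorems~\ref{thm:upper}, \ref{thm:spike}, \ref{thm:large} and~\ref{thm:zero} together prove Theorem~\ref{thm:main}. Algorithm~1 accesses $C$ only through products with vectors. So for $p>2$ it also estimates the entrywise $\ell_p$-norm of an implicit matrix from $\tilde O(K_p)$ adaptive products with $C$ and $C^T$.

We leave three questions open.
\begin{itemize}
\item For $p>2$, our protocol uses a slowly growing number of rounds to reach the optimal communication. We do not know whether this is necessary.
\item For binary matrices and $p=0$, a factor $2^{O(\sqrt{\log(1/\eps)})}$ remains between the bounds, in addition to logarithms. It comes from the density of Behrend's sets.
\item Our lower bounds for $p>0$ use negative entries. For binary matrices the case $p=1$ is easier~\cite{WZ18}, and other values of $p$ may be easier as well.
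\end{itemize}

\end{document}
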